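\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[small]{titlesec}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
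\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Genus one curves of large degree and the Hasse principle\\ over cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \tableofcontents}

\section{Introduction}

In 1951, Selmer showed that the plane cubic $3x^3+4y^3+5z^3=0$ has a point over every completion of $\Q$ but no rational point. Curves with this property represent the nonzero elements of Tate--Shafarevich groups, and Cassels \cite{Ca4} proved that an element of order $n$ always carries a line bundle of degree $n$. For $2\le n\le5$, genus one curves with a line bundle of degree $n$ correspond to orbits in a coregular representation, and counting these orbits gives the average size of the $n$-Selmer group \cite{BS2,BS3,BSW}. Bhargava and Ho \cite{BH} found many further parametrizations of this kind, again in degrees at most~$5$.

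For large $n$ no such description is available, and even the existence of the curves in question is in doubt. It is not known whether infinitely many primes occur as orders of elements in the Tate--Shafarevich groups of elliptic curves over $\Q$; see \cite{BC}, where the analogous problem over function fields is treated. The constructions in the literature that apply to an arbitrary prime $p$ enlarge the ground field in one of two ways. Either they pass to a field over which some elliptic curves acquire level $p$ structure, or they pass to an extension of degree divisible by $p$, which can kill the local invariants of a given torsor.

In this paper we show that it suffices to adjoin the roots of unity. \emph{For every $n>1$ prime to $6$, there are infinitely many elliptic curves $E$ over $\Q$ such that $\Sha(E/\Q(\mu_n))$ contains an element of order $n$.} The mod $n$ Galois representations of these curves are surjective, and when $n=p$ is prime, the degree of the field is prime to $p$. Thus neither of the two mechanisms above is involved. Table~\ref{table} compares the result with earlier work.

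\begin{table}[ht]
\begin{center}
\begin{tabular}{r|c|l|l|}
\cline{2-4}
 & Order & Ground field & Source\\
\cline{2-4}
1. & $2,\,3,\,5,\,7,\,13$ & $\Q$ & \cite{Bo,Ca6,Fi,Ma1}\\
2. & any prime $p$ & varying, of degree bounded in terms of $p$ & \cite{Kl}\\
3. & any prime $p$ & varying, of degree $p$ & \cite{CS}\\
4. & any prime $p$ & any cyclic field of degree $p$ & \cite{Ma2}\\
\cline{2-4}
5. & any $n$ prime to $6$ & $\Q(\mu_n)$, with $E$ defined over $\Q$ & Theorem \ref{thm:main}\\
\cline{2-4}
\end{tabular}
\end{center}
\caption{Elements of given order in Tate--Shafarevich groups of elliptic curves}\label{table}
\end{table}

Our result falls short of the problem over $\Q$, which remains open, and it says nothing about averages of Selmer groups. Also, lines 1--4 of the table give subgroups of arbitrarily large rank, whereas we produce a single cyclic subgroup.

The idea is to give up on describing all genus one curves of degree $n$, and to use one family that exists for all $n$ at once. It comes from a symbol in $K_2$ of the universal elliptic curve with a point of order $3$, the family of Jacobians in line 6 of \cite[Table 1]{BH}. Symbols of this kind, and the fact that they are integral at integral values of the parameter, are familiar from the work of Bloch--Grayson \cite{BG} and Rodriguez Villegas \cite{RV} on special values of $L$-functions. Modulo $n$, the symbol defines a torsor over $\Q(\mu_n)$, and integrality becomes local solubility.

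To see that the torsor is nontrivial, we show that the relevant part of the Mordell--Weil group vanishes. For this we combine a descent with prime values of the factors of the discriminant. That strategy goes back to Colliot-Th\'el\`ene, Skorobogatov, and Swinnerton-Dyer \cite{CSS}, and it has recently been used unconditionally by Koymans--Pagano \cite{KP} and by Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS}. Our large primes are ``silent'' in the sense of Mazur and Rubin \cite{MR}.

\vspace{.1in}
\noindent{\em Outline.} Section~\ref{sec:results} describes the curves in elementary terms and states the results. In Section~\ref{sec:class} we construct the torsors and give conditions under which they are locally soluble. Section~\ref{sec:descent} contains the descent, and Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:halphen} explains the geometry behind the construction and the role of the roots of unity. Appendix~\ref{app} proves the statement about primes that we need.

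\section{Main results: Torsors of order \texorpdfstring{$n$}{n}}\label{sec:results}

In this section we state the theorems. The proofs are given in Section~\ref{sec:proof}.

\subsection{The curves}

For $a,b$ in a field of characteristic zero, consider
\[
E_{a,b}:\ y^2+axy+by=x^3,\qquad \disc(E_{a,b})=b^3(a^3-27b),
\]
and assume that the discriminant is nonzero. The point $T=(0,0)$ has order $3$. The functions
\[
u_1=-y/x,\qquad u_2=-b/x,\qquad u_3=x^2/y
\]
identify the complement $Y_{a,b}$ of $Z=\{O,T,-T\}$ with the affine curve
\begin{equation}\label{eq:toric}
u_1+u_2+u_3=a,\qquad u_1u_2u_3=b.
\end{equation}
Put $f_i=u_i^3/b$. Multiplying the $u_i$ by a scalar $\lambda$ gives an isomorphism $E_{a,b}\cong E_{\lambda a,\lambda^3b}$ that preserves the $f_i$. For $a\ne0$, everything therefore depends only on
\[
t=a^3/b .
\]
Over a field containing the $n$th roots of unity, the symbol algebra $(f_1,f_2)$ of degree $n$ defines an element of $\Br(E_{a,b})$, and hence a torsor $C_{a,b}$ under $E_{a,b}$.

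\subsection{Failure of the Hasse principle}

\begin{thm}\label{thm:main}
Let $n>1$ be an integer prime to $6$. There are infinitely many elliptic curves $E$ over $\Q$, with distinct $j$-invariants and with $\Gal(\Q(E[n])/\Q)=\GL_2(\Z/n\Z)$, such that $\Sha(E/\Q(\mu_n))$ contains an element of order $n$.
\end{thm}

The element is $C_{a,b}$, for
\begin{equation}\label{eq:ab}
a=m_0q_1,\qquad b=q_1^2\,(m_1q_3)^n .
\end{equation}
Here $q_1,q_2,q_3$ are large primes in suitable residue classes that satisfy
\begin{equation}\label{eq:primes}
m_0^3\,q_1=m_2\,q_2+27\,m_1^n\,q_3^n,
\end{equation}
and $m_0,m_1,m_2$ are positive integers depending only on $n$.

The theorem may be restated in terms of projective curves. Let $\Q(\mu_n)^+$ be the maximal real subfield of $\Q(\mu_n)$.

\begin{cor}\label{cor:curves}
Let $n>1$ be prime to $6$, and let $k$ be a finite extension of $\Q(\mu_n)^+$ of degree prime to $n$. There are infinitely many genus one normal curves of degree $n$ in $\PP^{n-1}_k$, with distinct $j$-invariants, that have a point over every completion of $k$ but have no point over any finite extension of $k$ whose degree is not divisible by $n$.
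\end{cor}

Over $\Q$ itself, we obtain twisted powers of elliptic curves. We write $\varphi$ for Euler's function.

\begin{cor}\label{cor:av}
For every prime $p\ge5$, there are infinitely many abelian varieties $A$ over $\Q$, each geometrically isomorphic to the $\varphi(p-1)$st power of an elliptic curve, such that $A(\Q)$ is finite and $\Sha(A/\Q)[p]\neq0$.
\end{cor}

\subsection*{Preliminaries and notation}

Throughout, $n>1$ is a fixed integer prime to $6$, and
\[
\Lambda=\Z/n\Z,\qquad F=\Q(\mu_n).
\]
Cohomology is \'etale or Galois cohomology, and $M(i)=M\otimes\mu_n^{\otimes i}$ for a $\Lambda$-module $M$. We fix a generator of $\mu_n$ and use it to identify $M(i)$ with $M$ over fields containing $F$. For an abelian group $A$ we write $A/3$ for $A\otimes\Z/3\Z$. If complex conjugation acts on a module on which $2$ is invertible, a superscript $-$ denotes its $(-1)$-eigenspace.

\section{A class of order \texorpdfstring{$n$}{n} on a family of plane cubics}\label{sec:class}

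In this section we lift $C_{a,b}$ to a class in $H^1(E_{a,b}[n](1))$ that is defined without adjoining roots of unity. We then study this class over local fields and over $\Q$.

\subsection{Geometric construction}

Let $\mathcal U=\Spec\Q[a,b,1/\disc]$. Let $\mathcal E\to\mathcal U$ be the family $E_{a,b}$, and let $\pi:\mathcal Y\to\mathcal U$ be the family $Y_{a,b}$. The cyclic permutation $\sigma$ of the coordinates in \eqref{eq:toric} extends to $\mathcal E$ and permutes the three points of $Z$ cyclically. It has no fixed points, because $u_1=u_2=u_3$ would force $a^3=27b$. Hence $\sigma$ is a translation.

The $f_i$ are units on $\mathcal Y$ with $f_1f_2f_3=1$. Their Kummer classes $(f_i)\in H^1(\mathcal Y,\Lambda(1))$ give an element
\[
s=(f_1)\cup(f_2)\in H^2(\mathcal Y,\Lambda(2)).
\]
Since $n$ is odd, the cup product is alternating. Thus $s=(f_2)\cup(f_3)=(f_3)\cup(f_1)$, and $s$ is fixed by $\sigma$.

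The sheaves $R^i\pi_*\Lambda(2)$ are locally constant and commute with base change, and they vanish for $i\geq2$. On each geometric fiber there is an exact sequence
\[
0\to H^1(\overline E,\Lambda(2))\to H^1(\overline Y,\Lambda(2))\to \ker\big(\Lambda(1)^Z\xrightarrow{\ \mathrm{sum}\ }\Lambda(1)\big)\to0 .
\]
The first term is $E[n](1)$, and the translation $\sigma$ acts trivially on it. Since $3\nmid n$, the last term has no nonzero $\sigma$-invariants. So $\mathcal E[n](1)$ is the direct summand of $\sigma$-invariants in $R^1\pi_*\Lambda(2)$.

\begin{defn}
Let $\xi\in H^1(\mathcal U,\mathcal E[n](1))$ be the image of $s$ under the map
\[
H^2(\mathcal Y,\Lambda(2))\to H^1(\mathcal U,R^1\pi_*\Lambda(2))
\]
given by the Leray spectral sequence. For a field $L$ and a point $(a,b)\in\mathcal U(L)$, let $\xi_{a,b}\in H^1(L,E_{a,b}[n](1))$ be its specialization. If $L\supset F$, let $C_{a,b}\in H^1(L,E_{a,b})[n]$ be the image of $\xi_{a,b}$.
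\end{defn}

These classes are compatible with extensions of $L$ and with the scaling isomorphisms $E_{a,b}\cong E_{\lambda a,\lambda^3b}$.

\subsection{Local solubility}

Over a local field, the torsor can be computed from Hilbert symbols. Let $L$ be a finite extension of $\Q_\ell$ containing $\mu_n$, and let $(\ ,\ )$ be its $n$th power Hilbert symbol. Let $(a,b)\in\mathcal U(L)$. For $P\in Y_{a,b}(L)$, put $s(P)=(f_1(P),f_2(P))$.

\begin{lemma}\label{lem:eval}
The order of $C_{a,b}$ equals the order of the subgroup of $\mu_n$ generated by the ratios $s(P)/s(Q)$ for $P,Q\in Y_{a,b}(L)$.
\end{lemma}

\begin{proof}
Write $E$ and $Y$ for the fibers at $(a,b)$. The residues of $s$ at the three points of $Z$ are equal, by $\sigma$-invariance, and their sum is zero. They therefore vanish, and $s$ extends to a class $\tilde s\in H^2(E,\mu_n)$. After subtracting a multiple of the class of the point $O$, we may assume that $\tilde s$ is geometrically trivial.

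The Hochschild--Serre spectral sequence then sends $\tilde s$ to an element of $H^1(L,E[n])$. This element is $\xi_{a,b}$, by functoriality for $Y\subset E$ and because $E[n]$ is a direct summand of $H^1(\overline Y,\mu_n)$. It follows that the Brauer class of $\tilde s$ maps to $C_{a,b}$ under $\Br(E)\to H^1(L,E)$.

By Lichtenbaum \cite{Li}, evaluating this Brauer class on the divisor $P-Q$ computes the Tate pairing of $C_{a,b}$ with $P-Q\in E(L)$, up to sign. The Tate pairing $H^1(L,E)\times E(L)\to\Q/\Z$ is perfect. Finally, $E(L)$ is infinite, so each of its elements is a difference of two points of $Y(L)$.
\end{proof}

\begin{prop}\label{prop:tame}
Suppose that $\ell\nmid n$, and that $t=a^3/b$ is either integral or an $n$th power in $L$. Then $C_{a,b}=0$ in $H^1(L,E_{a,b})$.
\end{prop}

\begin{proof}
Restriction to an extension of degree at most $3$ is injective on $n$-torsion. So we may adjoin a cube root of $b$ and rescale to $b=1$. Then $a$ is integral or an $n$th power, and $s(P)=(u_1,u_2)^9$. By Lemma~\ref{lem:eval}, it suffices to show that $(u_1,u_2)=1$ at every $L$-point of \eqref{eq:toric}. Note that principal units of $L$ are $n$th powers.

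If all the $u_i$ are units, then the symbol is trivial, since it is tame. Otherwise one of them has positive valuation, and by cyclic symmetry we may assume that it is $u_3$. Then $m=\min(\ord u_1,\ord u_2)$ is negative. Put
\[
d=u_1+u_2=a-u_3 .
\]
If $\ord d>m$, then $-u_2/u_1$ is a principal unit, and $(u_1,u_2)=(u_1,-u_1)=1$. If $\ord d=m$, then $a$ is not integral, so it is an $n$th power, and so is $d=a(1-u_3/a)$. In that case $(u_1,u_2)=(u_1/d,u_2/d)=1$ by the Steinberg relation.
\end{proof}

The hypothesis on $t$ cannot be dropped. We will use the following example to see that $\xi$ has order exactly $n$.

\begin{example}\label{ex:order}
Let $\ell\equiv1\pmod n$, let $b=1$, and let $a\in\Q_\ell$ have valuation $-1$. For every $z\in\Z_\ell^\times$ with $z\not\equiv-1\pmod\ell$, Hensel's lemma gives a point of \eqref{eq:toric} with $u_2=zu_1$ and with $u_1/a$ a unit congruent to $(1+z)^{-1}$. At this point $(u_1,u_2)=(u_1,z)=(a,z)$. Taking $z=1$, and then taking $z$ to be a primitive root modulo $\ell$, we see from Lemma~\ref{lem:eval} that $C_{a,1}$ has order $n$.
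\end{example}

At the primes dividing $n$, we use the extra automorphisms of the fibers with $a=0$.

\begin{prop}\label{prop:wild}
There is an integer $N\ge1$ such that $\xi_{a,b}=0$ in $H^1(\Q_p,E_{a,b}[n](1))$ whenever $p\mid n$, $a\in p^N\Z_p$, and $b\in\Z_p^\times$.
\end{prop}

\begin{proof}
First let $a=0$. Over $\Q_p(\mu_3)$, scaling by a primitive cube root of unity is an automorphism $\rho$ of the elliptic curve $E_{0,b}$. It fixes $f_1$ and $f_2$, so it fixes $\xi_{0,b}$. Since $1+\rho+\rho^2=0$ on $E_{0,b}[n]$, we get $3\xi_{0,b}=0$ over $\Q_p(\mu_3)$. As $n$ is prime to $6$, it follows that $\xi_{0,b}=0$ over $\Q_p$.

Now $\xi$ is represented by a torsor that is finite \'etale over $\mathcal U$, and $\xi_{a,b}=0$ exactly when the fiber of this torsor over $(a,b)$ has a $\Q_p$-point. This is an open condition on $(a,b)$. It holds on the compact set $\{0\}\times\Z_p^\times$, and hence on $p^N\Z_p\times\Z_p^\times$ for large $N$.
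\end{proof}

\subsection{Specialization}

The next lemma is an instance of Hilbert irreducibility with approximation (compare \cite{Ek}).

\begin{lemma}\label{lem:hilbert}
Let $\Sigma$ be a finite set of primes. There exist $t_0\in\Q$ and a finite set $S_0$ of primes, disjoint from $\Sigma$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item Both $t_0$ and $t_0-27$ are units at every prime in $S_0$.
\item If $(a,b)\in\mathcal U(\Q)$ and $t=a^3/b$ is sufficiently close to $t_0$ at every prime in $S_0$, then the mod $n$ representation of $E_{a,b}$ is surjective, and $\xi_{a,b}\in H^1(\Q,E_{a,b}[n](1))$ has order $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back $\mathcal E$ and $\xi$ to $B=\PP^1_\Q\setminus\{0,27,\infty\}$ along $t\mapsto(t,t^2)$. This gives the universal elliptic curve with a point of order $3$, away from the elliptic point. Its geometric monodromy group is $\Gamma_1(3)$, which surjects onto $\SL_2(\Lambda)$. The determinant is the cyclotomic character, so $\pi_1(B)$ acts on $\mathcal E[n]$ through all of $\GL_2(\Lambda)$.

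Choose a finite quotient $\mathcal G$ of $\pi_1(B)$ through which this action factors and from which $\xi$ is inflated. By Example~\ref{ex:order}, the class $\xi$ has order $n$. By Hilbert's theorem there is $t_0\in B(\Q)$ such that the resulting map $\Gal(\overline\Q/\Q)\to\mathcal G$ is onto. For each conjugacy class of $\mathcal G$, Chebotarev's theorem gives a prime outside $\Sigma$, satisfying (i), whose Frobenius element lies in that class. Let $S_0$ be the set of these primes.

If $t$ is close to $t_0$ at $\ell\in S_0$, then by Krasner's lemma the decomposition group at $\ell$ has the same image in $\mathcal G$ for $t$ as for $t_0$, up to conjugacy. So the image of $\Gal(\overline\Q/\Q)$ at $t$ meets every conjugacy class of $\mathcal G$, and it equals $\mathcal G$ by Jordan's lemma. Since inflation is injective on $H^1$, assertion (ii) follows.
\end{proof}

\section{Descent by \texorpdfstring{$3$}{3}-isogeny over cyclotomic fields}\label{sec:descent}

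Section~\ref{sec:class} provides elements of order $n$ in Selmer groups over $F$. To show that their nonzero multiples do not come from points, we now bound the appropriate part of the Mordell--Weil group.

\subsection{Auxiliary primes}

Let $S_1$ and $S_2$ be disjoint finite sets of primes congruent to $1$ modulo $3n$. For a subfield $K\subset F$, define
\begin{align*}
\cA(K)&=\{\alpha\in K^\times/3:\ 3\mid\ord_v\alpha\text{ for finite $v$ not above }S_1,\ \ \alpha\in K_v^{\times3}\text{ for $v$ above }S_2\},\\
\cB(K)&=\{\chi\in H^1(K,\Z/3\Z):\ \chi\text{ is unramified outside }S_2,\ \ \chi|_{K_v}=0\text{ for $v$ above }S_1\}.
\end{align*}
Let $F'$ be the largest subfield of $F$ of degree prime to $3$. It is a CM field, and it does not contain~$\mu_3$.

\begin{lemma}\label{lem:aux}
The sets $S_1$ and $S_2$ can be chosen so that $\cA(F')^-=0$ and $\cB(F')^-=0$.
\end{lemma}

\begin{proof}
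Put $G'=\Gal(F'/\Q)$ and $R=\FF_3[G']^-$. The unramified extension of $F'$ with group $(\Cl(F')/3)^-$ is linearly disjoint from $F(\mu_3)$ over $F'$, because complex conjugation acts trivially on $\Gal(F(\mu_3)/F')$. By Chebotarev's theorem, we may choose $S_1$ so that the primes above it generate $(\Cl(F')/3)^-$. The $S_1$-class group $\Cl_{S_1}$ of $F'$ then satisfies $(\Cl_{S_1}\otimes\Z_3)^-=0$.

Let $U$ be the group of $S_1$-units of $F'$, let $W=(U/3)^-$, and let $r=|S_1|$. The vanishing just noted gives $\cA(F')^-\subset W$. We have $(\mathcal O_{F'}^\times\otimes\Z_3)^-=0$, so the valuations embed $(U\otimes\Z_3)^-$ in $(\Z_3[G']^-)^r$ with finite index. As $3\nmid|G'|$, it follows that $W\cong R^r$.

An element of $F'$ that is not a cube does not become one in an abelian extension, since $\mu_3\not\subset F'$. So Kummer theory gives
\[
\Gal\big(F(\mu_3,W^{1/3})/F(\mu_3)\big)=\Hom(W,\mu_3).
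\]
With $G'$ acting through $W$, this module is generated by $r$ elements $\theta_1,\dots,\theta_r$. For each $i$, choose a new prime that splits completely in $F(\mu_3)$ and has $\theta_i$ as a Frobenius element. Let $S_2$ consist of these $r$ primes.

If $\alpha\in W$ is a cube at every place above $S_2$, then $\theta_i(g\alpha)=1$ for all $i$ and all $g\in G'$, so $\alpha=1$. Writing $\kappa_v$ for the residue field at $v$, we have shown that the map
\begin{equation}\label{eq:loc}
W\longrightarrow\Big(\bigoplus_{v\text{ above }S_2}\kappa_v^\times/3\Big)^-
\end{equation}
is injective. In particular $\cA(F')^-=0$. Both sides of \eqref{eq:loc} have order $|R|^r$, so the map is also surjective.

Finally, let $J$ be the ray class group of $F'$ modulo the product of the primes above $S_2$, divided by the classes of the primes above $S_1$. By class field theory, $\cB(F')$ is dual to $J/3$. There is an exact sequence
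\[
U/3\to\bigoplus_{v\text{ above }S_2}\kappa_v^\times/3\to J/3\to\Cl_{S_1}/3\to0,
\]
and taking minus parts gives $(J/3)^-=0$.
\end{proof}

We fix $S_1$ and $S_2$ as in Lemma~\ref{lem:aux} from now on.

\subsection{Silent primes}

Let $p$ be a prime dividing $n$. Let $F_p$ be the compositum of $\Q(\mu_p)$ and the largest subfield of $F$ of $p$-power degree. Then $[F:F_p]$ is prime to $p$, and $F_p$ contains all the roots of unity of $p$-power order in $F$. We have
\[
\Gal(F_p/\Q)=\Delta\times\Gamma,\qquad \Delta=H\times H_3\cong(\Z/p\Z)^\times,
\]
where $\Gamma$ is a $p$-group, $H_3$ is a $3$-group, and $H$ is cyclic of even order prime to $3p$. The group $\Delta$ lies in the inertia group at $p$, and the inertia groups at all other primes lie in $\Gamma$.

Let $e\in\Z[1/|H|][H]$ be the sum of the idempotents of the faithful characters of $H$. It kills every module on which some element $h\neq1$ of $H$ acts trivially. Complex conjugation is the element of order $2$ in $H$, so it acts by $-1$ on the image of $e$.

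\begin{defn}
A prime $q\nmid n$ is \emph{silent} if $q\equiv1\pmod3$ and, for every prime $p\mid n$, the order of $q$ modulo $p$ is not a power of $3$. In particular, $q\not\equiv1\pmod p$.
\end{defn}

\begin{lemma}\label{lem:silent}
Let $K$ be $F_p$ or its subfield $F_p^{H_3}$, and let $M$ be $\mu_3$ or $\Z/3\Z$. If $q$ is silent, or if $q=p$, then $e$ kills $\bigoplus_{v\mid q}H^1(K_v,M)$.
\end{lemma}

\begin{proof}
The group $H^1(K_v,M)$ is $K_v^\times/3$ or its dual. Since $q\ne3$, the group $K_v^\times/3$ is an extension of $\Z/3\Z$ by $\kappa_v^\times/3$. If $q=p$, then $H$ lies in the inertia group, so it acts trivially on both pieces. If $q$ is silent, then the $H$-component $h$ of the Frobenius element at $q$ is nontrivial. It is a power of that Frobenius element, and it acts trivially on both pieces because $q\equiv1\pmod3$.

In either case, some $h\neq1$ in $H$ fixes every $v\mid q$ and acts unipotently on $H^1(K_v,M)$. Its order is prime to $3$, so it acts trivially.
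\end{proof}

\begin{lemma}\label{lem:up}
We have $e\cA(F_p)=0$ and $e\cB(F_p)=0$.
\end{lemma}

\begin{proof}
Put $K'=F_p^{H_3}$, which is a subfield of $F'$. Suppose that one of the two groups is nonzero. It is an $\FF_3$-vector space with an action of the $3$-group $H_3$, so it contains a nonzero invariant element $x$.

Let $M=\mu_3$ or $\Z/3\Z$ accordingly. The module $M(F_p)$ is zero or trivial, so $e$ kills $H^i(H_3,M(F_p))$ for all $i$. By inflation--restriction, $x$ is the restriction of a class $x'\in eH^1(K',M)$.

The extension $F_p/K'$ is unramified away from $p$ and is split above $S_1\cup S_2$. Hence $x'$ satisfies the local conditions defining $\cA(K')$ or $\cB(K')$ at every place not above $p$. Above $p$ it is locally trivial, by Lemma~\ref{lem:silent}. Since $3\nmid[F':K']$, the restriction of $x'$ to $F'$ is a nonzero element of $\cA(F')^-$ or $\cB(F')^-$. This contradicts Lemma~\ref{lem:aux}.
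\end{proof}

\subsection{The Mordell--Weil group}

\begin{prop}\label{prop:rank}
Let $a,b$ be integers such that $E=E_{a,b}$ has nonzero discriminant. Assume that
\begin{enumerate}[{\rm(i)}]
\item every prime in $S_1$ divides $b$ but not $a$;
\item every prime in $S_2$ divides $a^3-27b$ but not $b$; and
\item every other prime dividing $\disc(E)$ is silent.
\end{enumerate}
Then, for every prime $p\mid n$, no faithful character of $\Delta$ occurs in $E(F_p)\otimes\C$.
\end{prop}

\begin{proof}
Write $K=F_p$. Let $\phi:E\to E'=E/\langle T\rangle$ be the quotient map and $\hat\phi$ its dual. Their kernels are $\Z/3\Z$ and $\mu_3$, so there are $\Gal(K/\Q)$-equivariant injections
\[
\delta:E'(K)/\phi E(K)\hookrightarrow H^1(K,\Z/3\Z),\qquad
\hat\delta:E(K)/\hat\phi E'(K)\hookrightarrow K^\times/3 .
\]
We examine their images at a finite place $v$, lying above a prime $\ell$.

Suppose first that $\ell\nmid\disc(E)$; this includes $\ell=3$. The point $T=(0,0)$ has nonzero reduction, so the kernels of $\phi$ and $\hat\phi$ over $\Z_\ell$ are the group schemes $\Z/3\Z$ and $\mu_3$. Thus classes in the image of $\delta$ are unramified at $v$, and classes in the image of $\hat\delta$ have valuation divisible by $3$ at $v$.

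If $\ell\in S_1$, the reduction $y^2+axy=x^3$ is split multiplicative, and $T$ reduces to the node. So $T$ does not lie in the subgroup $\mu_3$ of the Tate curve, and $\phi$ lifts to an isomorphism between the uniformizing copies of $\Gm$. Hence $\phi$ is surjective on $K_v$-points, and the image of $\delta$ is trivial at $v$.

If $\ell\in S_2$, then $c_4=a(a^3-24b)$ is a unit at $\ell$, so the reduction is multiplicative. The point $T$ reduces to a smooth point of order $3$. Since $3\nmid\ell+1$, the reduction is split, and $\langle T\rangle$ is the subgroup $\mu_3$ of the Tate curve. Now it is $\hat\phi$ that lifts to an isomorphism of $\Gm$, so the image of $\hat\delta$ is trivial at~$v$.

The remaining primes are silent, and by Lemma~\ref{lem:silent} every class in the image of $e$ is locally trivial above them. We conclude that
\[
e(\operatorname{im}\delta)\subset e\cB(K),\qquad e(\operatorname{im}\hat\delta)\subset e\cA(K).
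\]
Both groups vanish by Lemma~\ref{lem:up}. The exact sequence
\[
E'(K)/\phi E(K)\xrightarrow{\ \hat\phi\ }E(K)/3\longrightarrow E(K)/\hat\phi E'(K)\longrightarrow0
\]
then gives $e(E(K)/3)=0$. By Nakayama's lemma $e(E(K)\otimes\Z_3)=0$, and so $e(E(K)\otimes\Q)=0$. A faithful character of $\Delta$ is faithful on $H$, and the proposition follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

It remains to find parameters that satisfy the conditions of Sections~\ref{sec:class} and~\ref{sec:descent} simultaneously.

\subsection{Choice of parameters}

Let $N$ be as in Proposition~\ref{prop:wild}, and put
\[
m_0=(2n)^{2N},\qquad m_1=\prod_{\ell\in S_1}\ell,\qquad m_2=\prod_{\ell\in S_2}\ell .
\]
Then $m_0\equiv1\pmod 3$ and $m_1\equiv m_2\equiv1\pmod{3n}$. Let $t_0$ and $S_0$ be given by Lemma~\ref{lem:hilbert}, where $\Sigma$ is the set of primes dividing $6nm_1m_2$. If $q_1,q_2,q_3$ satisfy \eqref{eq:primes} and $a,b$ are defined by \eqref{eq:ab}, then
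\begin{equation}\label{eq:tdisc}
t=\frac{m_0^3\,q_1}{(m_1q_3)^n},\qquad a^3-27b=m_2\,q_1^2\,q_2,\qquad \disc(E_{a,b})=m_2\,q_1^8\,q_2\,(m_1q_3)^{3n}.
\end{equation}

\begin{lemma}\label{lem:choice}
Equation \eqref{eq:primes} has solutions in primes, with $\min q_i$ arbitrarily large, such that
\begin{enumerate}[{\rm(a)}]
\item $q_1$, $q_2$, and $q_3$ are silent;
\item $m_0^3q_1\equiv1\pmod\ell$ for every $\ell\in S_1$; and
\item $t$ is as close to $t_0$ at the primes of $S_0$ as Lemma~$\ref{lem:hilbert}$ requires.
\end{enumerate}
\end{lemma}

\begin{proof}
These are congruence conditions. By Proposition~\ref{prop:circle}, it suffices to find, for each prime $\ell$, a solution $(r_1,r_2,r_3)$ of \eqref{eq:primes} in $\Z_\ell^\times$ that satisfies the conditions at $\ell$. In each case we choose two of the $r_i$ and solve for the third, which will be a unit.

For $\ell=2$ or $3$, take $r_1=r_3=1$. When $\ell=3$, this gives $r_2\equiv1\pmod3$. For $\ell\in S_1$, take $r_1=m_0^{-3}$ and $r_3=1$. For $\ell\in S_2$, take $r_2=r_3=1$. For $\ell\in S_0$, take $r_1=t_0m_1^n/m_0^3$ and $r_3=1$, so that $r_2=(t_0-27)m_1^n/m_2$. For every other $\ell\nmid n$, the coefficients are units; take $r_3=1$, and take for $r_2$ any unit with $\ell\nmid m_2r_2+27m_1^n$.

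Finally let $\ell=p$ divide $n$. Take $r_1=-1$. Then $r_2\equiv-27r_3^n\pmod p$, and we need both $r_3$ and $-27r_3^n$ to have nontrivial image in $H=(\Z/p\Z)^\times/H_3$. If $3$ has nontrivial image, take $r_3=-1$. This covers the case $|H|=2$, because then $p\equiv7\pmod{12}$ and $3$ is not a square modulo $p$. Otherwise $3$ has trivial image and $|H|>2$. We then choose $r_3$ so that its image has order $4$ or has odd order greater than $1$. Since $n$ is odd, $r_3^n\neq-1$ in $H$, as required.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Take large primes $q_1,q_2,q_3$ as in Lemma~\ref{lem:choice}. They are distinct: if two were equal, then \eqref{eq:primes} would force all three to be equal, and hence bounded. Let $E=E_{a,b}$, with $a$ and $b$ as in \eqref{eq:ab}. The denominator of $t$ is $(m_1q_3)^n$, so we obtain infinitely many values of $t$, and hence of
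\[
j(E)=t(t-24)^3/(t-27).
\]
By Lemma~\ref{lem:hilbert}, the mod $n$ representation of $E$ is surjective and $\xi_{a,b}$ has order $n$. In particular $E(F)[n]=0$.

We first check that $C_{a,b}\in H^1(F,E)$ is trivial at every place $v$ of $F$. The infinite places are complex. If $v\mid n$, we apply Proposition~\ref{prop:wild}. If $v\nmid nm_1q_3$, then $t$ is integral at $v$, and Proposition~\ref{prop:tame} applies. It also applies at the remaining places, because $t$ is an $n$th power there. Above $S_1$, this follows from \eqref{eq:tdisc} and condition (b). Above $q_3$, it follows from \eqref{eq:tdisc} because $\gcd(q_3-1,n)=1$, so that every element of $\Z_{q_3}^\times$ is an $n$th power. Thus $C_{a,b}\in\Sha(E/F)$.

It remains to compute the order of $C_{a,b}$. Let $p\mid n$, and let $p^k$ be the exact power of $p$ dividing $n$. The $p$-primary part of $\xi_{a,b}$ is an element of order $p^k$ in $H^1(\Q,E[p^k]\otimes\mu_{p^k})$. Restriction to $F_p$ is injective on this group, since $E(F_p)[p]=0$. The restricted class is invariant under $\Gal(F_p/\Q)$. After trivializing $\mu_{p^k}$, it therefore becomes an element
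\[
x\in H^1(F_p,E[p^k])
\]
of order $p^k$ on which $\Delta$ acts by $\omega^{-1}$, where $\omega:\Delta\to\Z_p^\times$ is the Teichm\"uller character.

By \eqref{eq:ab}, \eqref{eq:tdisc}, and condition (a), the hypotheses of Proposition~\ref{prop:rank} hold. The character $\omega^{-1}$ is faithful, and $E(F_p)\otimes\Z_p$ is torsion-free. Hence the $\omega^{-1}$-eigenspace of $E(F_p)\otimes\Z_p$ is zero. Since $p\nmid|\Delta|$, we may take eigenspaces in the Kummer sequence
\[
0\to E(F_p)/p^kE(F_p)\to H^1(F_p,E[p^k])\to H^1(F_p,E)[p^k]\to0,
\]
and we find that the image of $x$ in $H^1(F_p,E)$ has order $p^k$. It still has order $p^k$ over $F$, because $p\nmid[F:F_p]$. There it is the $p$-primary part of $C_{a,b}$. So $C_{a,b}$ has order $n$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:curves}$]
Complex conjugation acts on $\mu_n$ by $-1$, so it acts on $C_{a,b}$ by $-1$. Let $F^+=\Q(\mu_n)^+$, and let $\widetilde E$ be the twist of $E$ by the quadratic extension $F/F^+$. As $n$ is odd, restriction identifies $\Sha(\widetilde E/F^+)[n]$ with $\Sha(E/F)[n]^-$. Hence $\Sha(\widetilde E/F^+)$ has an element of order $n$, and this element keeps its order over $k$.

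By Cassels' theorem \cite{Ca4} that period equals index for elements of $\Sha$, the corresponding curve over $k$ has index $n$. So it has a line bundle of degree $n$, which embeds it in $\PP^{n-1}_k$, and every closed point on it has degree divisible by $n$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:av}$]
Take $n=p$, so that $F=F_p$ and $\Gal(F/\Q)=\Delta$. By \cite{MRS}, the Weil restriction of $E$ from $F$ to $\Q$ is isogenous to a product of twists of powers of $E$, one for each irreducible rational representation of $\Delta$. The isogeny has kernel killed by $p-1$. Let $A$ be the factor belonging to the faithful representation, which has dimension $\varphi(p-1)$.

Proposition~\ref{prop:rank} shows that $A(\Q)$ is finite. The group $\Sha(A/\Q)[p]$ is the sum of the eigenspaces of $\Sha(E/F)[p]$ for the faithful characters of $\Delta$, and so it contains $C_{a,b}\neq0$.
\end{proof}

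\begin{remark}
At the primes dividing $n$, Proposition~\ref{prop:wild} shows that $\xi_{a,b}$ itself vanishes, and not only its image in $H^1(F_v,E)$. Each primary part of $C_{a,b}$ therefore lies in the fine Tate--Shafarevich group studied by Wuthrich \cite{Wu}.
\end{remark}

\section{Connections with Halphen pencils}\label{sec:halphen}

We end with some comments that are not needed for the proofs. For $b=1$, the curves $E_{a,1}$ form a rational elliptic surface over the $a$-line, with a fiber of type $I_9$ at infinity. Geometrically, the torsors $C_{a,1}$ form a Halphen pencil of index $n$ whose only multiple fiber lies over $a=\infty$. An integral value of $a$ does not meet the multiple fiber modulo any prime, and this is the reason for the first case of Proposition~\ref{prop:tame}.

This picture also shows where the roots of unity enter. A fiber of multiplicity $n$ comes with a point of order $n$ on its Jacobian, given by its normal bundle, and here that Jacobian is $\Gm$. Over $\Q$, one-dimensional tori and elliptic curves have bounded torsion. A pencil with a single multiple fiber therefore cannot produce elements of arbitrarily large order over $\Q$, and that problem appears to need a different idea.

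\appendix
\section{An equation in three primes}\label{app}

The following is a standard application of the circle method.

\begin{prop}\label{prop:circle}
Let $c_1,c_2,c_3,M$ be positive integers, and let $n\ge2$. Suppose that $r_1,r_2,r_3\in\widehat\Z^\times$ satisfy $c_1r_1=c_2r_2+c_3r_3^n$. Then the equation $c_1q_1=c_2q_2+c_3q_3^n$ has solutions in primes $q_i\equiv r_i\pmod M$ with $\min q_i$ arbitrarily large.
\end{prop}

\begin{proof}
Let $X$ be large, and put $Y=X^{1/n}$ and $\mathcal L=\log X$. Put
\[
I_1=\big(0,(2c_2+2^nc_3)X\big],\qquad I_2=(X,2X],\qquad I_3=(Y,2Y],
\]
and put $g_1(x)=-c_1x$, $g_2(x)=c_2x$, and $g_3(x)=c_3x^n$. Define the sums over primes
\[
T_j(\alpha)=\sum_{q\in I_j,\ q\equiv r_j\ (M)}(\log q)\exp\big(2\pi i\,\alpha\, g_j(q)\big).
\]
Then $\int_0^1T_1T_2T_3\,d\alpha$ is a weighted count of the solutions with $q_j\in I_j$, and each such solution has $q_1>X/c_1$. It suffices to show that the integral is positive for large $X$.

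Let the major arcs consist of those $\alpha$ with $|\alpha-h/d|\le\mathcal L^B/X$ for some reduced fraction $h/d$ with $d\le\mathcal L^B$. If $B$ is large enough, then $T_3(\alpha)\ll Y\mathcal L^{-2}$ on the remaining minor arcs, by the Vinogradov--Hua estimate for Weyl sums over primes in a progression \cite[Theorem 10]{Hua} and partial summation. By Cauchy--Schwarz and Parseval, $\int_0^1|T_1T_2|\,d\alpha\ll X\mathcal L$. So the minor arcs contribute $o(XY)$.

By the Siegel--Walfisz theorem, the major arcs contribute
\[
\big(\mathfrak S+o(1)\big)\frac{XY}{c_1\,\varphi(M)^3},\qquad\text{where}\quad
\mathfrak S=\sum_{d\ge1}\ \sum_{h\in(\Z/d\Z)^\times}\ \prod_{j=1}^3\tau_j(h/d).
\]
Here $\tau_j(h/d)$ is the mean of $\exp(2\pi i\,hg_j(r)/d)$ over all $r\in\widehat\Z^\times$ with $r\equiv r_j\pmod M$. The usual bounds for Ramanujan sums and complete Weyl sums give $\tau_1,\tau_2\ll1/\varphi(d)$ and $\tau_3\ll d^{-\eta}$ for some $\eta>0$. Hence $\mathfrak S$ converges absolutely, and it is the product over all $\ell$ of the $\ell$-adic densities of solutions. Each density is positive, because $(r_1,r_2,r_3)$ is a smooth $\Q_\ell$-point of the hypersurface lying in the prescribed open set. So $\mathfrak S>0$.
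\end{proof}

{\small
\begin{thebibliography}{ABHS25}

\bibitem[ABHS25]{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho, and A.~Shnidman, \emph{Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field}, arXiv:2501.18774.

\bibitem[BH16]{BH} M.~Bhargava and W.~Ho, \emph{Coregular spaces and genus one curves}, Camb. J. Math. \textbf{4} (2016).

\bibitem[BS15a]{BS2} M.~Bhargava and A.~Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. \textbf{181} (2015).

\bibitem[BS15b]{BS3} M.~Bhargava and A.~Shankar, \emph{Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank $0$}, Ann. of Math. \textbf{181} (2015).

\bibitem[BSW26]{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Geometry-of-numbers methods over global fields II: Coregular representations}, arXiv:2604.16978.

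\bibitem[BC26]{BC} M.~Biswas and B.~Creutz, \emph{Arbitrary finite subgroups of Tate--Shafarevich groups over function fields}, arXiv:2612.19829.

\bibitem[BG86]{BG} S.~Bloch and D.~Grayson, \emph{$K_2$ and $L$-functions of elliptic curves: computer calculations}, Contemp. Math. \textbf{55} (1986).

\bibitem[B\"ol75]{Bo} R.~B\"olling, \emph{Die Ordnung der Schafarewitsch--Tate-Gruppe kann beliebig gro\ss{} werden}, Math. Nachr. \textbf{67} (1975).

\bibitem[Cas62]{Ca4} J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus $1$. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962).

\bibitem[Cas64]{Ca6} J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus $1$. VI. The Tate--\v Safarevi\v c group can be arbitrarily large}, J. Reine Angew. Math. \textbf{214/215} (1964).

\bibitem[CS10]{CS} P.~L.~Clark and S.~Sharif, \emph{Period, index and potential $\Sha$}, Algebra Number Theory \textbf{4} (2010).

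\bibitem[CSS98]{CSS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, and P.~Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. \textbf{134} (1998).

\bibitem[Eke90]{Ek} T.~Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. \textbf{91}, Birkh\"auser, 1990.

\bibitem[Fis01]{Fi} T.~Fisher, \emph{Some examples of $5$ and $7$ descent for elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001).

\bibitem[Hua65]{Hua} L.~K.~Hua, \emph{Additive theory of prime numbers}, Transl. Math. Monogr. \textbf{13}, Amer. Math. Soc., 1965.

\bibitem[Klo05]{Kl} R.~Kloosterman, \emph{The $p$-part of Tate--Shafarevich groups of elliptic curves can be arbitrarily large}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005).

\bibitem[KP24]{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

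\bibitem[Lic69]{Li} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969).

\bibitem[Mat07]{Ma1} K.~Matsuno, \emph{Construction of elliptic curves with large Iwasawa $\lambda$-invariants and large Tate--Shafarevich groups}, Manuscripta Math. \textbf{122} (2007).

\bibitem[Mat09]{Ma2} K.~Matsuno, \emph{Elliptic curves with large Tate--Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009).

\bibitem[MR18]{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018).

\bibitem[MRS07]{MRS} B.~Mazur, K.~Rubin, and A.~Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007).

\bibitem[RV99]{RV} F.~Rodriguez Villegas, \emph{Modular Mahler measures I}, Topics in number theory, Math. Appl. \textbf{467}, Kluwer, 1999.

\bibitem[Wut07]{Wu} C.~Wuthrich, \emph{The fine Tate--Shafarevich group}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007).

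\end{thebibliography}
}

\end{document}
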